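\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\Mod}{\operatorname{Mod}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\slr}{{\mathrm{SL}(2,\R)}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\hyp}{\mathcal{H}^{hyp}}
\newcommand{\Nsc}{N_{sc}}

\begin{document}
\title[A direct proof of a non-varying phenomenon]{A direct proof of the non-varying phenomenon for cylinders through two Weierstrass points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Pardo's theorem that, in $\mathcal{H}^{hyp}(2g-2)$ and $\mathcal{H}^{hyp}(g-1,g-1)$, the area Siegel--Veech constant of the cylinders through two marked regular Weierstrass points is the same for all $\mathrm{SL}(2,\mathbb{R})$-ergodic measures. The proof applies the mean value property to the logarithm of the distance between two branch points. It needs the Siegel--Veech formula and classical complex analysis, but not the Eskin--Kontsevich--Zorich formula.
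\end{abstract}

\maketitle

\section{Introduction}

This note concerns the counting of cylinders of closed geodesics, weighted by area, on translation surfaces. By the work of W.~Veech~\cite{Ve} and of A.~Eskin and H.~Masur~\cite{EMa}, each $\slr$-ergodic probability measure on a stratum determines a Siegel--Veech constant, which gives the quadratic growth rate of this count on almost every surface.

The constant usually changes with the measure. When it does not, one speaks of a \emph{non-varying} phenomenon. D.~Chen and M.~M\"oller~\cite{CM} established such a phenomenon for Teichm\"uller curves in many strata of low genus, and A.~Eskin, M.~Kontsevich and A.~Zorich~\cite{EKZ} did so for hyperelliptic loci. A.~Pardo found that in hyperelliptic components it persists when the cylinders are sorted by the Weierstrass points they contain.

\begin{theo}[Pardo {\cite[Theorem~1]{Pa}}] \label{theo:main}
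Let $g>1$. For every $\slr$-ergodic probability measure on $\hyp(2g-2)$ or $\hyp(g-1,g-1)$, the area Siegel--Veech constant of the cylinders whose core curve contains two marked regular Weierstrass points is
\[
\frac{1}{\pi^2(2g-1)}\quad\text{in }\hyp(2g-2),
\qquad
\frac{1}{2g\,\pi^2}\quad\text{in }\hyp(g-1,g-1).
\]
\end{theo}

For the Masur--Veech measure these values are also given by J.~Athreya, A.~Eskin and A.~Zorich~\cite{AEZ}. Pardo's proof for arbitrary measures builds three double covers of the quotient sphere, applies the genus zero formula of~\cite{EKZ} to the sphere and to each cover, and solves a linear system. That deduction is short, but the formula behind it is deep. It rests on an analytic Riemann--Roch theorem, on the asymptotics of determinants of Laplacians near the boundary of moduli space, and on a regularity property of the measure, proved in general by A.~Avila, C.~Matheus and J.-C.~Yoccoz~\cite{AMY}.

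Our purpose is to prove Theorem~\ref{theo:main} with none of these tools, and without auxiliary covers or any classification of invariant measures. From Teichm\"uller dynamics we take only period coordinates and the Siegel--Veech formula, by which the constant is defined. From complex analysis we take two textbook estimates, due to Koebe and to Teichm\"uller.

\subsection{Application to the wind-tree model}
Pardo reduces the weighted count of periodic trajectories in the Ehrenfest wind-tree model to the case $\hyp(2)$ of Theorem~\ref{theo:main}; see \cite[\S1.1]{Pa}. The resulting constant is $1/(3\pi^2)$ for all dimensions of the obstacles. That reduction uses only the statement of the theorem, and we do not repeat it.

\subsection{Strategy of the proof}
We write the surface as $y^2=\prod_{k=1}^n(x-p_k)$ with the differential $\d x/y$, the marked points lying over $p_1$ and $p_2$. We then compare two functions on moduli space: $u=-\log|p_1-p_2|$, and the sum $F$ of the moduli of the cylinders of length at most one through the marked points.

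Averaging over circles of radius $t$ in Teichm\"uller discs increases $u$ by exactly $\frac{2}{n-2}\log\cosh t$, by the mean value property. It increases $F$, in the mean, by $2\pi c\log\cosh t$, where $c$ is the Siegel--Veech constant. The difference $u-\pi F$ turns out to be integrable, so averaging does not change its integral. Hence $c=1/(\pi^2(n-2))$.

The idea of reading a Siegel--Veech constant from a function which has a known Laplacian along Teichm\"uller discs, and which grows like a sum of moduli, comes from~\cite{EKZ}. There the function is built from determinants of Laplacians. Our contribution is to replace it by the elementary function $u$, which sees a single pair of Weierstrass points and whose growth can be estimated by hand. The use of a nowhere vanishing holomorphic function parallels the use of disjoint divisors in~\cite{CM}, and the use of circle averages for counting follows~\cite{EMa}. Comparisons between conformal annuli and flat cylinders go back at least to Y.~Minsky~\cite{Mi}; we prove the one we need.

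\subsection{Structure of the paper}
In \S\ref{sect:background} we fix notation and state the results we quote. Theorem~\ref{theo:main} is proved in \S\ref{sect:proof}. In \S\ref{sect:individual}, which the proof does not need, we observe that the same lemmas give a counting estimate on every individual surface.

\section{Background} \label{sect:background}

\subsection{Hyperelliptic components} \label{sect:hyperelliptic}
Put $n=2g+1$ for $\hyp(2g-2)$ and $n=2g+2$ for $\hyp(g-1,g-1)$, so that $n\geq5$. By definition~\cite{KZ}, a surface $(X,\omega)$ in the component is the orientation double cover of a quadratic differential on $\CP$ with $n$ simple poles and one zero. The $n$ points above the poles are the regular Weierstrass points.

Let $\H$ be the finite cover of the component on which two of these points, $w_1$ and $w_2$, are marked, and let $\H_1\subset\H$ be the locus of area one. From now on $\mu$ is any $\slr$-invariant ergodic probability measure on $\H_1$. This includes every ergodic lift of an ergodic measure on the component, that is, every way of marking the two points.

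Choose a coordinate $x$ on $\CP$ with the zero at $\infty$ and the image of $w_1$ at $0$. After rescaling $x$, we have
\begin{equation}\label{equa:model}
X:\ y^2=P(x)=\prod_{k=1}^n(x-p_k),\qquad \omega=\frac{\d x}{y},\qquad p_1=0,
\end{equation}
with $w_2$ above $p_2$. The coordinate $x$ is unique up to multiplication by an $(n-2)$-th root of unity. Thus
\[u(X)=-\log|p_2|\]
is well defined on $\H$. Multiplying $\omega$ by $\lambda\neq0$ multiplies each $|p_k|$ by $|\lambda|^{-2/(n-2)}$, so
\begin{equation}\label{equa:scaling}
u(\lambda X)=u(X)+\frac{2}{n-2}\log|\lambda|.
\end{equation}
The $n-1$ period coordinates of $\H$ are holomorphic functions of $p_2,\dots,p_n$ and determine them locally. Hence the $p_k$ are, locally, holomorphic functions of the periods.

The hyperelliptic involution $\iota(x,y)=(x,-y)$ sends $\omega$ to $-\omega$. If a closed regular geodesic passes through $w_1$, then $\iota$ preserves it and the maximal cylinder around it, and acts as $z\mapsto-z$ in a flat coordinate centered at $w_1$. In particular, this geodesic is the core curve (the middle circle) of the cylinder.

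\subsection{Counting problem}
For a cylinder $C$ of length $l(C)$ and height $h(C)$, the modulus is
\[\Mod(C)=h(C)/l(C)=\area(C)/l(C)^2.\]
For $X\in\H_1$, let $\C(X)$ be the set of maximal cylinders whose core curve contains $w_1$ and $w_2$, and put
\[
N(X,L)=\sum_{\substack{C\in\C(X)\\ l(C)\leq L}}\area(C),\qquad
S(X,L)=\sum_{\substack{C\in\C(X)\\ l(C)\leq L}}\Mod(C),\qquad F(X)=S(X,1).
\]
Let $\Nsc(X,L)$ be the number of saddle connections of length at most $L$. There are at most $2\Nsc(X,L)$ cylinders of length at most $L$, since each is bordered by such a saddle connection. We use the Siegel--Veech formula in the following form; see \cite{Ve} and \cite[\S2 and \S5]{EMa}.

\begin{theo*}[Veech, Eskin--Masur]
There are finite constants $c(\mu)$ and $c_{sc}(\mu)$ such that, for all $L>0$,
\begin{equation}\label{equa:SV}
\int N(X,L)\,\d\mu=c(\mu)\,\pi L^2,\qquad \int \Nsc(X,L)\,\d\mu=c_{sc}(\mu)\,\pi L^2.
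\end{equation}
\end{theo*}

The number $c(\mu)$ is the constant in Theorem~\ref{theo:main}. Let $s(X)$ be the length of the shortest saddle connection, and write $\log^+=\max(\log,0)$. All our error terms will be bounded by multiples of
\[E(X)=1+\Nsc(X,1)+\log^+\frac1{s(X)}.\]
This function is $\mu$-integrable, by \eqref{equa:SV} and the inequality
\begin{equation}\label{equa:systole}
\log^+\frac1{s(X)}\leq\int_0^1\Nsc(X,\varepsilon)\,\frac{\d\varepsilon}{\varepsilon}.
\end{equation}

\subsection{Two classical estimates}
Both can be found in~\cite{Ah}; for the second, see Theorem~4-7 there and the bounds that follow it.

\begin{theo*}[Koebe]
If $f$ is holomorphic and injective on $\{|\xi|<\eta\}$, with $f(0)=0$ and $|f'(0)|=1$, then its image contains the open disc of radius $\eta/4$ about $0$.
\end{theo*}

\begin{theo*}[Teichm\"uller]
If an annulus in $\CP$ separates $\{0,a\}$ from $\{b,\infty\}$, and is conformal to a cylinder of modulus $m$, then $e^{2\pi m}\leq16\,(1+|b/a|)$.
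\end{theo*}

\section{The non-varying phenomenon on hyperelliptic components} \label{sect:proof}

With the notation above, Theorem~\ref{theo:main} says that $c(\mu)=1/(\pi^2(n-2))$.

\subsection{Circle averages}
For $t>0$, let $a_t=\operatorname{diag}(e^t,e^{-t})$. In complex notation, $a_tz=z\cosh t+\bar z\sinh t$. For a function $f$ on $\H_1$, set
\[A_tf(X)=\frac1{2\pi}\int_0^{2\pi}f(a_te^{i\theta}X)\,\d\theta.\]

\begin{lemm}\label{lemm:u}
We have $A_tu-u=\dfrac{2}{n-2}\log\cosh t$.
\end{lemm}

\begin{proof}
For $|\zeta|<1$, let $X_\zeta\in\H$ be the image of $X$ under the real linear map $z\mapsto z+\zeta\bar z$. Its periods are those of $\omega+\zeta\bar\omega$, so they are holomorphic in $\zeta$. Therefore $p_2(X_\zeta)^{n-2}$ is a nowhere vanishing holomorphic function of $\zeta$, and $u(X_\zeta)$ is harmonic. Now
\[a_te^{i\theta}X=(e^{i\theta}\cosh t)\,X_\zeta\qquad\text{for }\zeta=e^{-2i\theta}\tanh t,\]
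and the claim follows from \eqref{equa:scaling} and the mean value property.
\end{proof}

\begin{lemm}\label{lemm:F}
The function $A_tF-F$ is integrable, with integral $2\pi c(\mu)\log\cosh t$.
\end{lemm}

\begin{proof}
Let $b(\psi)=|a_t^{-1}e^{i\psi}|\in[e^{-t},e^t]$. Define the change of angle $\theta\mapsto\psi$ by $a_te^{i\theta}=e^{i\psi}/b(\psi)$. As $a_t$ preserves area, $\d\psi=b(\psi)^2\d\theta$. A cylinder pointing in the direction $\theta$ has its length divided by $b(\psi)$ under $a_t$, and its modulus multiplied by $b(\psi)^2$. Hence a cylinder $C\in\C(X)$ contributes
\[
\frac{\Mod(C)}{2\pi}\int_0^{2\pi}\ind_{l(C)\leq b(\psi)}\,b(\psi)^2\,\d\theta
=\frac{\Mod(C)}{2\pi}\int_0^{2\pi}\ind_{l(C)\leq b(\psi)}\,\d\psi
\]
to $A_tF(X)$. Summing over $C$, we get
\begin{equation}\label{equa:AF}
A_tF(X)=\frac1{2\pi}\int_0^{2\pi}S(X,b(\psi))\,\d\psi.
\end{equation}
For $b\in[e^{-t},e^t]$ we have $|S(X,b)-S(X,1)|\leq e^{2t}N(X,e^t)$, which is integrable, and \eqref{equa:SV} gives
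\[\int\bigl(S(X,b)-S(X,1)\bigr)\d\mu=\int_1^b\frac{\d\bigl(c(\mu)\pi l^2\bigr)}{l^2}=2\pi c(\mu)\log b.\]
Finally, $b(\psi)=\cosh t\cdot|1-e^{-2i\psi}\tanh t|$, so the mean of $\log b(\psi)$ is $\log\cosh t$. We conclude by Fubini's theorem.
\end{proof}

\subsection{Branch points and moduli of cylinders}
Fix $X\in\H_1$, written as in \eqref{equa:model}. Put
\[\delta=|p_2|,\qquad \rho=\min_{k\geq3}|p_k|,\qquad R=\max(\delta,\rho),\]
so that $u=\log(R/\delta)-\log R$. Let $M$ be the supremum of the moduli of the cylinders in $\C(X)$, with $M=0$ if there are none. We show that $\log(R/\delta)$ is essentially $\pi M$, and that $\log R$ is an error term.

\begin{lemm}\label{lemm:cylinder}
We have $|\log(R/\delta)-\pi M|\leq\log(60n)$.
\end{lemm}

\begin{proof}
Let $C\in\C(X)$. The involution exchanges the two halves of $C$, and its only fixed points in $C$ are $w_1$ and $w_2$. So $x(C)$ is a topological disc which omits $p_3,\dots,p_n,\infty$, and each half of $C$ is mapped conformally onto this disc minus an arc from $0$ to $p_2$. The halves have modulus $\Mod(C)/2$, so Teichm\"uller's estimate gives $e^{\pi\Mod(C)}\leq16(1+\rho/\delta)\leq32R/\delta$. Thus $\pi M\leq\log(R/\delta)+\log32$.

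For the other inequality, let $T=\log\bigl(\rho/(20n\delta)\bigr)$. If $T\leq1$, then $R/\delta\leq60n$ and we are done. Assume $T>1$, so that $R=\rho$. On the strip $\Sigma=\{|\Im z|<T\}$, set
\[x=p_2\sin^2(z/2),\qquad \varphi(z)=\prod_{k\geq3}(1-x/p_k)^{-1/2}.\]
Here $|x|\leq\delta e^{|\Im z|}=\frac{\rho}{20n}e^{|\Im z|-T}$. Hence $\varphi$, taken with principal branches, is holomorphic, even and $2\pi$-periodic, and $|\varphi-1|\leq\frac1{10}e^{|\Im z|-T}$. Since $x(x-p_2)=-\frac14p_2^2\sin^2z$, we can solve $y^2=P(x)$ by a constant multiple of $\sin z/\varphi(z)$. This embeds $\Sigma/2\pi\Z$ in $X$, sends $0$ and $\pi$ to $w_1$ and $w_2$, and pulls $\omega$ back to a constant multiple of $\varphi\,\d z$.

Let $m$ be the mean of $\varphi$ on $[0,2\pi]$, so $|m-1|\leq\frac1{10}e^{-T}$. The function $G(z)=\int_0^z(\varphi/m-1)$ is odd and $2\pi$-periodic, so it vanishes at $0$ and $\pi$. Moreover
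\[|G'(z)|\leq\tfrac14e^{|\Im z|-T}\leq\tfrac14,\qquad |G(z)|\leq\tfrac14(\pi e^{-T}+1)<1,\]
where the second bound comes from integrating along $[-\pi,\pi]$ and then vertically. Put $Z=z+G(z)$, so that $\omega$ is a constant multiple of $\d Z$. The map $z\mapsto Z$ commutes with translation by $2\pi$, and it is injective because $\Sigma$ is convex and $|G'|<1$. Its image contains every $Z$ with $|\Im Z|<T-1$, because $z\mapsto Z-G(z)$ is then a contraction of the disc $\{|z-Z|\leq1\}\subset\Sigma$.

Thus $X$ contains a flat cylinder $\{|\Im Z|<T-1\}/2\pi\Z$, of modulus $(T-1)/\pi$, whose middle circle passes through $w_1$ and $w_2$. By \S\ref{sect:hyperelliptic}, the maximal cylinder containing it belongs to $\C(X)$. Hence $\pi M\geq T-1\geq\log(R/\delta)-\log(60n)$.
\end{proof}

In what follows, $K$ denotes constants depending only on $n$.

\begin{lemm}\label{lemm:scale}
We have $|\log R|\leq K\bigl(1+\log^+(1/s(X))\bigr)$.
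\end{lemm}

\begin{proof}
Let $D=\max_k|p_k|\geq R$. The disc $\{|x|\leq R\}$ contains at least three roots of $P$, so $|P|\leq2^nR^3D^{n-3}$ on it. Since $X$ has area one,
\[1\geq\int_{|x|\leq R}\frac{\d\area(x)}{|P(x)|}\geq\frac{R^2}{2^nR^3D^{n-3}}.\]
Thus $2^{-n}D^{3-n}\leq R\leq D$, and it is enough to bound $D$ from above.

Write $s=s(X)$. The open balls of radius $s/2$ about the zeros of $\omega$ are disjoint embedded Euclidean cones. The involution rotates the cone if there is one zero, and exchanges the cones if there are two. In either case they contain no regular Weierstrass point. Their image in $\CP$ is therefore a cone of angle $(n-2)\pi$ and radius $s/2$, centered at $\infty$, which contains no $p_k$. This cone is the disc $\{|\xi|<\eta\}$ with the metric $|\xi|^{n/2-2}|\d\xi|$, where $\eta^{n/2-1}=(n/2-1)s/2$. In particular, $\eta\geq\min(1,s/2)$.

Since the cone omits $p_1=0$, the function $\tau=1/x$ is holomorphic and injective on it. The metric also equals $|\d x|/|P|^{1/2}=(1+O(|\tau|))\,|\tau|^{n/2-2}|\d\tau|$, so $|\d\tau/\d\xi|=1$ at $\xi=0$. As $\tau$ omits the values $1/p_2,\dots,1/p_n$, Koebe's theorem gives $D\leq4/\eta\leq8\max(1,1/s)$.
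\end{proof}

\subsection{The Siegel--Veech constant}
Two distinct cylinders $C,C'\in\C(X)$ have core curves that meet transversally at $w_1$. Each core curve thus crosses the other cylinder, so $h(C)\leq l(C')$ and $h(C')\leq l(C)$. It follows that at most one cylinder in $\C(X)$ has modulus greater than one. If there is one, its length is less than one, because its area is at most one. Therefore
\[M-1\leq F(X)\leq M+2\Nsc(X,1).\]
Together with Lemmas~\ref{lemm:cylinder} and~\ref{lemm:scale}, this yields
\begin{equation}\label{equa:key}
|u-\pi F|\leq K E\qquad\text{on }\H_1.
\end{equation}
So $u-\pi F$ is integrable. Since $\mu$ is invariant, $A_t(u-\pi F)$ has the same integral. By Lemmas~\ref{lemm:u} and~\ref{lemm:F},
\[
0=\int\bigl((A_tu-u)-\pi(A_tF-F)\bigr)\d\mu
=\Bigl(\frac2{n-2}-2\pi^2c(\mu)\Bigr)\log\cosh t.
\]
Hence $c(\mu)=1/(\pi^2(n-2))$. As $n-2$ is $2g-1$ for $\hyp(2g-2)$ and $2g$ for $\hyp(g-1,g-1)$, Theorem~\ref{theo:main} is proved. \qed

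\section{Individual surfaces} \label{sect:individual}

Lemma~\ref{lemm:u} and the relations \eqref{equa:AF} and \eqref{equa:key} do not involve a measure. They give the following estimate, for which we quote one more result, due to H.~Masur~\cite{Ma}: for each $X$ there is $\kappa$ with $\Nsc(X,L)\leq\kappa L^2$ for all $L>0$.

\begin{theo}
For every $X\in\H_1$, as $L\to\infty$,
\[\sum_{\substack{C\in\C(X)\\ l(C)\leq L}}\Mod(C)=\frac{2}{\pi(n-2)}\log L+O_X(1).\]
\end{theo}

\begin{proof}
A saddle connection of length $l$ on $X$ can have length at most $\varepsilon$ on $a_te^{i\theta}X$ only if $l\leq\varepsilon e^t$, and then only for a proportion at most $\varepsilon e^{-t}/l$ of the angles. By Masur's bound, the sum of $1/l$ over the saddle connections with $l\leq L$ is at most $2\kappa L$. So $A_t\Nsc(\cdot,\varepsilon)(X)\leq2\kappa\varepsilon^2$, and by \eqref{equa:systole}, $A_tE(X)$ is bounded in $t$. Lemma~\ref{lemm:u} and \eqref{equa:key} now give
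\[\pi A_tF(X)=\frac{2t}{n-2}+O_X(1).\]
Masur's bound also gives $S(X,2L)-S(X,L)\leq8\kappa$ for all $L>0$. Since $e^t|\sin\psi|\leq b(\psi)\leq e^t$, we obtain
\[0\leq S(X,e^t)-S(X,b(\psi))\leq8\kappa\,(1-\log_2|\sin\psi|).\]
The right-hand side is integrable in $\psi$, so $S(X,e^t)=A_tF(X)+O_X(1)$ by \eqref{equa:AF}.
\end{proof}

\end{document}
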